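\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\def\Z{{\mathbb Z}}
\def\C{{\mathbb C}}
\def\R{{\mathbb R}}
\def\D{{\mathbb D}}
\def\Prob{{\mathbb P}}
\def\E{{\mathbb E}}
\def\g{{\mathfrak g}}
\def\s{{\sigma}}
\def\one{{\mathbf 1}}
\def\ar{\operatorname{ar}}
\def\mr{\operatorname{mr}}
\def\tr{\operatorname{tr}}
\def\ad{\operatorname{ad}}
\def\diag{\operatorname{diag}}
\def\GL{\mathrm{GL}}
\def\PSL{\mathrm{PSL}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{main}{Theorem \ref{main}}
\newtheorem*{four}{Theorem \ref{four}}
\newtheorem*{ques}{Question}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title{Augmentation Rank of Generic Closed Braids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
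The augmentation rank of a knot, which comes from knot contact homology, is a lower bound for its meridional rank and its bridge number. We prove, for every $n$, that almost every knot closing an $n$-braid has augmentation rank $n$. For these knots all three invariants equal the braid index. We also answer a question of Cornwell and Hemminger for braids with at most four strands: the augmentation rank equals the number of strands once the braid is large enough in Dehornoy's order.
\end{abstract}

\maketitle

\section{Introduction}

Let $K\subset S^3$ be an oriented knot with group $\pi_K$. The \emph{meridional rank} $\mr(K)$ is the least number of meridians that generate $\pi_K$. It is at most the bridge number $b(K)$, and Cappell and Shaneson asked whether the two always agree \cite[Prob.~1.11]{Kir}. Families where they do include torus knots, Montesinos knots, knots whose exterior is a graph manifold, and knots with suitable Coxeter quotients \cite{RZ,BZ,BDJW,BBK}.

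Knot contact homology provides a lower bound, the \emph{augmentation rank} $\ar(K)$. This is the largest dimension of an irreducible complex representation of $\pi_K$ in which a meridian is diagonalizable and fixes a hyperplane. If $K$ is the closure $\hat\beta$ of a braid $\beta\in B_n$, then by \cite{Cor1,Cor2}
\begin{equation}\label{chain}
\ar(K)\le \mr(K)\le b(K)\le n .
\end{equation}
A single representation of dimension $n$ thus determines all of these numbers, and the braid index as well.

Such representations have been constructed for special knots. Cornwell found them for torus knots and for many knots of small crossing number \cite{Cor1,Cor2}. Cornwell and Hemminger proved that the equality $\ar(\hat\beta)=n$ passes to satellites with braid pattern \cite{CH}. More recently Gao, Gu, Li and Wang computed the augmentation rank of iterated Whitehead doubles of two-bridge knots \cite{GGLW}. On the basis of experiments, \cite{CH} suggests that the equality should be much more common. Write $\Delta^2\in B_n$ for the full twist.

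\begin{ques}[\cite{CH}]
Does each $n$ admit a constant $m_n$ such that $\ar(\hat\beta)=n$ whenever $\beta\in B_n$ closes to a knot and exceeds $\Delta^{2m_n}$ in Dehornoy's order?
\end{ques}

Our principal result shows that the equality is the typical behavior on any number of strands, with or without twisting. Let $\nu$ be a finitely supported probability measure on $B_n$ whose support generates $B_n$ as a semigroup. An example is the uniform measure on the Artin generators $\s_k$ and their inverses. Put $\beta_N=g_1\cdots g_N$, where the $g_i$ are independent with law $\nu$.

\begin{thm}\label{main}
For every $n\ge2$, the probability that $\Delta^{2m}\beta_N$ closes to a knot of augmentation rank less than $n$ tends to $0$ as $N\to\infty$, uniformly in $m\in\Z$.
\end{thm}

\begin{cor}\label{cor}
Condition on the event that $K=\hat\beta_N$ is a knot. With probability tending to $1$,
\[\ar(K)=\mr(K)=b(K)=n.\]
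The same equalities hold, with $kp$ in place of $n$, for the braid satellite formed from independent random braids in $B_k$ and $B_p$.
\end{cor}

Our second result concerns every braid. It is stated in terms of the fractional Dehn twist coefficient $\omega(\beta)$, which is at least $m$ when $\beta>\Delta^{2m}$ \cite{Mal}.

\begin{thm}\label{four}
There is a constant $M$ such that $\ar(\hat\beta)=n$ for every $\beta\in B_n$, $2\le n\le4$, that closes to a knot and has $|\omega(\beta)|\ge M$. In particular, the Question has a positive answer for $n\le4$.
\end{thm}

\begin{rem}
For $n\ge5$ we do not settle the Question. Theorem \ref{main} gives its conclusion for almost every braid, but not for every braid.
\end{rem}

The proof of Theorem \ref{main} extends the Burau representation to a nonlinear cocycle on a space of $(n-1)\times(n-1)$ matrices. An augmentation of rank $n$ exists when this cocycle takes the value $I$. For a random braid of length $N$ we control the cocycle in a ball of radius about $N^{-1/2}$ around each of many abelian representations. At one of them the Burau matrix is likely to be very near $I$, and the inverse function theorem then applies.

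The model for this argument is the classical construction of non-abelian representations at roots of the Alexander polynomial \cite{Bur,HPS}. Here there is no exact root, and the dimension must pass from $1$ to $n$ in one step. The unitary Burau representation has been used before to study random closed braids, for instance in \cite{DT}. The proof of Theorem \ref{four} is independent and uses hyperbolic cone manifolds.

Section \ref{SecBG} collects the background on augmentations. In Section \ref{SecCocycle} we construct the cocycle. Section \ref{SecMain} contains the proofs of Theorem \ref{main} and Corollary \ref{cor}, followed by the supporting lemmas. In Section \ref{SecComments} we prove Theorem \ref{four} and comment on larger $n$.

\section{Background}\label{SecBG}

We follow the conventions of \cite{CH}, evaluated over $\C$. The writhe of a braid $\beta$ is written $w(\beta)$.

\subsection{Knot contact homology}

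Let $\mathcal X$ be the affine space of tuples $\epsilon=(a_{ij})$ of complex numbers, $1\le i\ne j\le n$. Let $S_+(\epsilon)$ be the upper unitriangular matrix with entries $a_{ij}$ above the diagonal. Let $S_-(\epsilon)$ be the lower unitriangular matrix with entries $a_{ij}$ below the diagonal.

Ng's automorphisms \cite{Ng} define a right action $\epsilon\mapsto\epsilon\cdot\beta$ of $B_n$ on $\mathcal X$. They come with $n\times n$ matrices $\Phi^L_\beta(\epsilon)$ and $\Phi^R_\beta(\epsilon)$, polynomial in $\epsilon$. For $\beta=\s_k$ these agree with the identity outside rows and columns $k,k+1$, where they are
\[
\begin{pmatrix}-a_{k+1,k}&1\\1&0\end{pmatrix}\qquad\text{and}\qquad
\begin{pmatrix}-a_{k,k+1}&1\\1&0\end{pmatrix},
\]
respectively. In general they satisfy
\begin{gather}
\Phi^L_{\beta\gamma}(\epsilon)=\Phi^L_\gamma(\epsilon\cdot\beta)\,\Phi^L_\beta(\epsilon),\qquad
\Phi^R_{\beta\gamma}(\epsilon)=\Phi^R_\beta(\epsilon)\,\Phi^R_\gamma(\epsilon\cdot\beta),\label{chainrule}\\
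S_\pm(\epsilon\cdot\beta)=\Phi^L_\beta(\epsilon)\,S_\pm(\epsilon)\,\Phi^R_\beta(\epsilon).\label{action}
\end{gather}
An invertible diagonal matrix $u$ acts on $\mathcal X$ by $u\cdot\epsilon=(u_ia_{ij}u_j^{-1})$. Checking on generators gives
\begin{equation}\label{torus}
\Phi^L_\beta(u\cdot\epsilon)=u^\beta\,\Phi^L_\beta(\epsilon)\,u^{-1},
\end{equation}
where $u^\beta$ is obtained by permuting the entries of $u$ according to $\beta$.

\subsection{Finding augmentations}

A \emph{KCH representation} of $\pi_K$ is one in which a meridian is diagonalizable and fixes exactly a hyperplane. We use the following results of Cornwell and Hemminger, all of which are stated in \cite{CH}.

\begin{thm}[\cite{Cor1,Cor2,CH}]\label{known}\
\begin{enumerate}
\item[(a)] $\ar(K)$ is the largest dimension of an irreducible KCH representation of $\pi_K$.
\item[(b)] If $\beta\in B_n$ closes to a knot, and some $\epsilon\in\mathcal X$ has
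\[\Phi^L_\beta(\epsilon)=\Phi^R_\beta(\epsilon)=\diag[(-1)^{w(\beta)},1,\ldots,1],\]
then $\ar(\hat\beta)=n$.
\item[(c)] The $(p,q)$ torus knot with $1<p<|q|$ has augmentation rank $p$.
\item[(d)] Let $K(\alpha,\gamma)$ be the closure of the braid obtained by replacing each strand of $\alpha\in B_k$ with $p$ parallel strands and inserting $\gamma\in B_p$. If $\ar(\hat\alpha)=k$ and $\ar(\hat\gamma)=p$, then $\ar(K(\alpha,\gamma))=kp$.
\end{enumerate}
\end{thm}

The condition in (b) can be weakened.

\begin{lem}\label{diagonal}
If $\beta\in B_n$ closes to a knot and $\Phi^L_\beta(\epsilon)$ is diagonal for some $\epsilon$, then $\ar(\hat\beta)=n$.
\end{lem}
\begin{proof}
The permutation of $\beta$ is an $n$-cycle, so every diagonal matrix of determinant $1$ has the form $u^\beta u^{-1}$. Also $\det\Phi^L_\beta=(-1)^{w(\beta)}$. By (\ref{torus}) we may therefore assume that $\Phi^L_\beta(\epsilon)=\diag[(-1)^{w(\beta)},1,\ldots,1]$. The two equations (\ref{action}) show that $\Phi^R_\beta(\epsilon)$ is both upper and lower triangular. Comparing diagonals, it is the inverse of $\Phi^L_\beta(\epsilon)$, hence equal to it. Now apply Theorem \ref{known}(b).
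\end{proof}

\section{A nonlinear Burau cocycle}\label{SecCocycle}

Put $C(\epsilon)=S_+(\epsilon)S_-(\epsilon)^{-1}$. This is the monodromy matrix familiar from the theory of Stokes data (compare \cite{Boa}). By Gauss decomposition, $\epsilon\mapsto C(\epsilon)$ is a bijection from $\mathcal X$ to the set of matrices whose lower right principal minors all equal $1$. We have $C(u\cdot\epsilon)=uC(\epsilon)u^{-1}$, and (\ref{action}) gives
\begin{equation}\label{conj}
C(\epsilon\cdot\beta)=\Phi^L_\beta(\epsilon)\,C(\epsilon)\,\Phi^L_\beta(\epsilon)^{-1}.
\end{equation}

\begin{lem}\label{twist}
$\Phi^L_{\Delta^2}(\epsilon)=C(\epsilon)$, and so $\epsilon\cdot\Delta^2=\epsilon$.
\end{lem}
\begin{proof}
The matrix $\Phi^L_{\s_k}$ is a simple transposition times a lower elementary matrix. The matrix $\Phi^R_{\s_k}$ is an upper elementary matrix times that transposition. Multiply along a positive word for the half twist $\Delta$, which is a reduced word for the order-reversing permutation matrix $\Pi$. This gives $\Phi^L_\Delta(\epsilon)=\Pi L$ and $\Phi^R_\Delta(\epsilon)=U\Pi$, with $L$ lower and $U$ upper unitriangular.

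Now $S_-(\epsilon\cdot\Delta)=(\Pi LS_-\Pi)(\Pi U\Pi)$ is lower triangular, which forces $L=S_-^{-1}$. In the same way $U=S_+^{-1}$, so $S_-(\epsilon\cdot\Delta)=\Pi S_+^{-1}\Pi$. By (\ref{chainrule}),
\[\Phi^L_{\Delta^2}(\epsilon)=\Pi\,S_-(\epsilon\cdot\Delta)^{-1}\,\Pi S_-^{-1}=S_+S_-^{-1}.\]
The last claim follows from (\ref{conj}).
\end{proof}

Let $\one=(1,\ldots,1)^T$ and $W=\C^n/\C\one$.

\begin{lem}\label{slice}
There is a Zariski open set $\mathcal U\subset\GL(W)$, containing the scalar matrices, with the following property. For $X\in\mathcal U$ there is exactly one $\epsilon_X\in\mathcal X$ such that $C(\epsilon_X)$ has $\one$ as an eigenvector and induces $X$ on $W$. The map $X\mapsto\epsilon_X$ is regular.
\end{lem}
\begin{proof}
The eigenvalue on $\one$ must be $(\det X)^{-1}$. The matrices that have this eigenvalue on $\one$ and induce $X$ form an affine space of dimension $n-1$. Any two differ by a matrix $\one\xi^T$ with $\xi^T\one=0$. The lower right minors of sizes $1,\ldots,n-1$ are affine functions on this space, so setting them equal to $1$ is a square linear system. Let $\mathcal U$ be the set where this system is nonsingular.

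For $X=tI$ the matrices in question are $tI+\one\xi^T$ with $\xi^T\one=t^{1-n}-t$. The minor of size $k$ is $t^k+t^{k-1}(\xi_{n-k+1}+\cdots+\xi_n)$. Hence $tI\in\mathcal U$.
\end{proof}

\begin{defn}
Suppose $X\in\mathcal U$ and no entry of $\Phi^L_\beta(\epsilon_X)\one$ is zero. Let $u$ be the diagonal matrix for which $\Psi=u\,\Phi^L_\beta(\epsilon_X)$ fixes $\one$. Define $P_\beta(X)\in\GL(W)$ to be the map induced by $\Psi$, and put $X\cdot\beta=P_\beta(X)XP_\beta(X)^{-1}$.
\end{defn}

If $X\cdot\beta\in\mathcal U$, then (\ref{conj}) and Lemma \ref{slice} give
\begin{equation}\label{slicemove}
\epsilon_{X\cdot\beta}=u\cdot(\epsilon_X\cdot\beta),\qquad C(\epsilon_{X\cdot\beta})=\Psi\, C(\epsilon_X)\Psi^{-1}.
\end{equation}
Together with (\ref{chainrule}) and (\ref{torus}) this yields
\begin{equation}\label{cocycle}
P_{\beta\gamma}(X)=P_\gamma(X\cdot\beta)\,P_\beta(X),
\end{equation}
where the left side is defined whenever the right side is. By Lemma \ref{twist},
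\begin{equation}\label{central}
P_{\Delta^{2m}\beta}(X)=P_\beta(X)\,\big((\det X)X\big)^m .
\end{equation}

The point $\epsilon_{tI}$ has $a_{ij}=1-t$ for $i<j$ and $a_{ij}=1-t^{-1}$ for $i>j$. Indeed, these values give $S_+-tS_-=(1-t)\one\one^T$. At this point, for $\beta=\s_k$, the nontrivial block of $\Psi$ is the Burau block $\left(\begin{smallmatrix}1-t&t\\1&0\end{smallmatrix}\right)$. It follows that every $P_\beta$ is defined and holomorphic near the scalars. The matrices
\[T_\beta(t)=P_\beta(tI),\qquad T_{\beta\gamma}=T_\gamma T_\beta,\]
form the reduced Burau representation, with products taken in reverse order.

\begin{prop}\label{criterion}
Suppose $P_\beta(X)=I$, and $(\det X)^{-1}$ is not an eigenvalue of $X$. If $\hat\beta$ is a knot, then $\ar(\hat\beta)=n$.
\end{prop}
\begin{proof}
We have $X\cdot\beta=X$, so $\Psi$ commutes with $C(\epsilon_X)$ by (\ref{slicemove}). The eigenvalue of $C(\epsilon_X)$ on $\one$ is simple. Thus $\Psi$ preserves the sum of the other generalized eigenspaces, which is a complement to $\C\one$. It fixes $\one$ and acts trivially on $W$, so $\Psi=I$. Hence $\Phi^L_\beta(\epsilon_X)$ is diagonal and Lemma \ref{diagonal} applies.
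\end{proof}

It is convenient to remove the contribution of the center. Fix $t$ and write $X=te^Y$, with $Y$ in $\g=\operatorname{End}(W)$. Then $(\det X)X=t^ne^{\Lambda Y}$, where
\[\Lambda Y=Y+(\tr Y)I\]
defines an invertible linear map of $\g$. Set
\[
s(\beta)=\frac{w(\beta)}{n(n-1)},\qquad \widehat P_\beta(Y)=P_\beta(te^Y)\,e^{-s(\beta)\Lambda Y}.
\]
Since $\Lambda$ commutes with conjugation and $s(\Delta^2)=1$, equations (\ref{cocycle}) and (\ref{central}) become
\begin{equation}\label{hat}
\widehat P_{\beta\gamma}(Y)=\widehat P_\gamma\big(\widehat P_\beta(Y)\,Y\,\widehat P_\beta(Y)^{-1}\big)\,\widehat P_\beta(Y),\qquad
\widehat P_{\Delta^{2m}\beta}=t^{nm}\widehat P_\beta .
\end{equation}
Define a linear map $D_\beta:\g\to\g$ by
\[\widehat P_\beta(Y)=T_\beta\big(I+D_\beta(Y)+O(|Y|^2)\big).\]
For any linear $D:\g\to\g$ and $T\in\GL(W)$, write $D^T(Y)=T^{-1}D(TYT^{-1})T$. Then $(D^{T'})^T=D^{T'T}$, and (\ref{hat}) gives
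\begin{equation}\label{derivative}
D_{\beta\gamma}=D_\beta+D_\gamma^{T_\beta},\qquad D_{\Delta^{2m}\beta}=D_\beta .
\end{equation}

\section{Main Result}\label{SecMain}

For $t=e^{i\theta}$ with $0<\theta<2\pi/n$, the matrices $T_\beta(t)$ preserve a positive definite Hermitian form that depends continuously on $t$ \cite{Squ}. Choose an orthonormal basis of $W$ depending continuously on $t$. Then $T_\beta(t)$ lies in the fixed group $G=U(n-1)$, and $\g$ is the space of $(n-1)\times(n-1)$ matrices. We write $|\cdot|$ for the operator norm and $\D\subset\g$ for the closed polydisc of matrices with entries of modulus at most $1$.

We work on a closed subarc $J$ of this arc, with nonempty interior, which is chosen in Lemma \ref{poisson}. Constants denoted by $c$ or implied by $O(\cdot)$ may depend on $n$, $\nu$ and $J$, but not on $t\in J$.

Section \ref{MainProof} deduces the theorem from two propositions and a density lemma. The probabilistic Proposition \ref{likely} and the density lemma are proved in Section \ref{Lemmas}.

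\subsection{Proof of main result}\label{MainProof}

Given $t\in J$ and a scale $h>0$, put
\[Q_\beta(y)=T_\beta(t)^{-1}\widehat P_\beta(hy).\]
Its derivative at $0$ is $hD_\beta$, and $Q_{\Delta^{2m}\beta}=Q_\beta$.

\begin{defn}\label{regular}
Fix $h,\eta>0$. A braid $\beta$ is \emph{regular at $t$} if
\begin{enumerate}
\item[(i)] $Q_\beta$ is defined on $\D$ and satisfies $|Q_\beta-I|\le\frac12$ there;
\item[(ii)] every eigenvalue of $h\big(\Lambda^{-1}D_\beta+s(\beta)\big)$ has modulus at least $\eta$.
\end{enumerate}
It is \emph{strongly regular at $t$} if (i) holds with $\frac14$ in place of $\frac12$ and (ii) holds with $2\eta$ in place of $\eta$.
\end{defn}

\begin{prop}\label{solve}
There is $h_0>0$, and for each $\eta>0$ there is $\delta>0$, such that the following holds for $h\le h_0$ and $t\in J$. If $\beta$ is regular at $t$, closes to a knot, and has $|T_\beta(t)-I|<\delta$, then $\ar(\hat\beta)=n$.
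\end{prop}
\begin{proof}
Put $\varsigma=hs(\beta)$ and $\lambda=\max(1,|\varsigma|)$. Consider
\[F(y)=T_\beta(t)^{-1}P_\beta\big(te^{hy/\lambda}\big)=Q_\beta(y/\lambda)\,e^{(\varsigma/\lambda)\Lambda y}.\]
This map is holomorphic on $\D$, it is bounded there by a constant depending only on $n$, and $F(0)=I$. Its derivative at $0$ is $\Lambda A$, where $A=(h\Lambda^{-1}D_\beta+\varsigma)/\lambda$.

By (i) and Cauchy's estimate, $h\Lambda^{-1}D_\beta$ has norm at most some $c_1=c_1(n)$. If $|\varsigma|\le2c_1+1$, then (ii) shows that the eigenvalues of $A$ have modulus at least $\eta/(2c_1+1)$. Otherwise they have modulus at least $\frac12$. As $A$ is bounded, the norm of $A^{-1}$ is bounded in terms of $n$ and $\eta$. Cauchy's estimates also bound the second derivatives of $F$ on $\frac12\D$. By the inverse function theorem, $F(\D)$ contains the $\delta$-ball about $I$, for some $\delta$ depending only on $n$ and $\eta$.

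Since $T_\beta(t)$ is unitary, its inverse lies in that ball. Thus $P_\beta(X)=I$ for some $X=tI+O(h)$. On $J$ we have $t^{1-n}\ne t$. So for small $h_0$ the number $(\det X)^{-1}$ is not an eigenvalue of $X$, and Proposition \ref{criterion} applies.
\end{proof}

\begin{prop}\label{likely}
Let $r>0$ be sufficiently small, let $\eta>0$, and put $h=r/\sqrt N$. For all $t\in J$ and $m\in\Z$,
\[\Prob\big(\Delta^{2m}\beta_N\text{ is not strongly regular at }t\big)\le c\,\big(r^2+\eta/r+N^{-1/2}\big).\]
\end{prop}

\begin{lem}\label{dense}
Let $t_j=e^{i\theta_j}$ with $0<\theta_j<2\pi/n$, and suppose that $-t_1,\ldots,-t_q$ are multiplicatively independent. Then the tuples $(T_\beta(t_j))_{j}$, for $\beta\in B_n$, are dense in $G^q$. The law of $(T_{\beta_l}(t_j))_j$ converges weakly to Haar measure on $G^q$ as $l\to\infty$.
\end{lem}

We restate the theorem before proving it.

\begin{main}
For every $n\ge2$, the probability that $\Delta^{2m}\beta_N$ closes to a knot of augmentation rank less than $n$ tends to $0$ as $N\to\infty$, uniformly in $m\in\Z$.
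\end{main}

\begin{proof}
Let $\kappa>0$. We make the following choices, in order, none of which depends on $N$ or $m$.

First choose $r$, and then $\eta$, so that $c(r^2+\eta/r)<\kappa$ in Proposition \ref{likely}. Let $\delta$ be given by Proposition \ref{solve}. Take a continuous function $f:G\to[0,1]$ that vanishes where $|T-I|\ge\delta$ and has Haar integral $p>0$. Choose $q$ with $(1-p)^{q/2}<\kappa$, and choose $t_1,\ldots,t_q\in J$ as in Lemma \ref{dense}.

Finally choose $l$ so that a random braid $\gamma$ with the law of $\beta_l$ satisfies
\begin{equation}\label{mix}
\E\prod_{j\in\mathcal I}\big(1-f(T_\gamma(t_j)b_j)\big)<2\kappa
\end{equation}
for all $b_1,\ldots,b_q\in G$ and every set $\mathcal I$ of at least $q/2$ indices. This is possible by Lemma \ref{dense}. The test functions in (\ref{mix}) form a compact family, so their expectations converge uniformly, and each has Haar integral at most $(1-p)^{q/2}$.

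Write $\Delta^{2m}\beta_{N+l}=\beta\gamma$, where $\beta=\Delta^{2m}\beta_N$ and $\gamma$ is the product of the last $l$ steps. These two braids are independent. Put $h=r/\sqrt N$, and let $\mathcal I$ be the set of $j$ for which $\beta$ is strongly regular at $t_j$. For large $N$, each index lies outside $\mathcal I$ with probability less than $2\kappa$. By Markov's inequality,
\[\Prob(|\mathcal I|<q/2)\le4\kappa .\]

We claim that, for large $N$, the braid $\beta\gamma$ is regular at $t_j$ for every $j\in\mathcal I$. There are only finitely many possibilities for $\gamma$. Hence (\ref{hat}) shows that $Q_{\beta\gamma}$ is defined on $\D$ and differs there from $Q_\beta$ by $O_l(h)$. Likewise $hD_{\beta\gamma}-hD_\beta$ and $hs(\beta\gamma)-hs(\beta)$ are $O_l(h)$. The operator $hD_\beta$ is bounded, and the spectrum is uniformly continuous on bounded sets of operators. The claim follows.

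Now condition on a value of $\beta$ with $|\mathcal I|\ge q/2$, and apply (\ref{mix}) with $b_j=T_\beta(t_j)$. Outside an event of probability less than $2\kappa$, some $j\in\mathcal I$ has $|T_{\beta\gamma}(t_j)-I|<\delta$. In that case Proposition \ref{solve} shows that the closure of $\beta\gamma$, if it is a knot, has augmentation rank $n$. The probability in the theorem is therefore at most $6\kappa$, for all large lengths and all $m$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
The permutation of $\beta_N$ equidistributes in $S_n$, or else in the coset of $A_n$ determined by the parity of $N$. So the probability that $\hat\beta_N$ is a knot tends to $1/n$, or tends to $2/n$ along one parity and is $0$ along the other. Conditioning on this event thus preserves the conclusion of Theorem \ref{main}. The corollary follows from (\ref{chain}) and Theorem \ref{known}(d).
\end{proof}

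\subsection{Supporting lemmas}\label{Lemmas}

\begin{proof}[Proof of Lemma \ref{dense}]
Each $T_{\s_k}(t)$ is a complex reflection with eigenvalue $-t$. Its root $v_k$ is the image in $W$ of $-te_k+e_{k+1}$. The covector $(1,t,\ldots,t^{n-1})$ annihilates these vectors but not $\one$, so the $v_k$ form a basis of $W$. Consecutive roots are not orthogonal, because two commuting matrices that satisfy the braid relation are equal.

Let $H\subset G^q$ be the closure of the image. Apply Kronecker's theorem to the powers of $\s_k$. It shows that $H$ contains, in each factor separately, the circle of all complex reflections with root $v_k$. If a vector $v$ is neither in a subspace $W'$ nor orthogonal to it, then this circle for $v$ and the group $U(W')$ generate $U(W'+\C v)$. By induction on $k$, the group $H$ contains each factor, so $H=G^q$.

By the Kawada--It\^o theorem \cite{KI}, the walk equidistributes unless its step distribution lies in one coset of a proper closed normal subgroup. The identity is a nonempty product of elements of the support of $\nu$, so the quotient by such a subgroup would be finite cyclic. This is impossible, since $G^q$ is connected.
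\end{proof}

The next lemma says that the derivative $D_{\beta_N}$ has no drift.

\begin{lem}\label{poisson}
There is a closed arc $J$ with nonempty interior, and a bounded family of linear maps $R=R(t):\g\to\g$ for $t\in J$, such that
\[\sum_g\nu(g)\big(D_g+R^{T_g}-R\big)=0 .\]
\end{lem}
\begin{proof}
The group $G$ acts unitarily on $\operatorname{End}(\g)$ by $D\mapsto D^T$. Write $\operatorname{End}(\g)=\mathcal E_0\oplus\mathcal E_1$, where $\mathcal E_0$ is the space of invariants and $\mathcal E_1$ its orthogonal complement. By (\ref{derivative}), the $\mathcal E_0$-component of $D_\beta$ is a homomorphism from $B_n$ to a vector space, and it vanishes on $\Delta^2$. Such a homomorphism is a multiple of the writhe, so it is zero. Thus $D_\beta\in\mathcal E_1$ for all $\beta$.

Let $\mathcal M_t$ be the operator $R\mapsto\sum_g\nu(g)R^{T_g(t)}$ on $\mathcal E_1$. By strict convexity, a fixed vector of $\mathcal M_t$ is fixed by every $T_g(t)$. If $-t$ has infinite order, the density statement of Lemma \ref{dense} shows that this vector is zero. So $1-\mathcal M_t$ is invertible at such a $t$, and by continuity on a closed arc $J$ around it. Take $R=(1-\mathcal M_t)^{-1}\sum_g\nu(g)D_g$.
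\end{proof}

We use $R$ as a corrector, as in Gordin's method of martingale approximation \cite{Gor}.

\begin{lem}\label{tight}
Let $r$ be sufficiently small, $h=r/\sqrt N$, and $t\in J$. With probability at least $1-cr^2$, the map $Q_{\beta_N}$ is defined on $\D$ and satisfies $|Q_{\beta_N}-I|\le\frac14$ there.
\end{lem}
\begin{proof}
Let $\mathcal H$ be the Hilbert space of $\g$-valued power series $F=\sum_\alpha F_\alpha y^\alpha$ in the entries of $y$, with
\[\|F\|^2=c_0\sum_\alpha(1+|\alpha|)^{2n^2}\tr(F_\alpha F_\alpha^*)<\infty .\]
This is a Sobolev space of order $n^2$ on a torus of dimension $(n-1)^2$. So, for suitable $c_0$, the norm is submultiplicative and dominates the supremum norm on $\D$. For $g$ in the support of $\nu$, the series $\widehat P_g$ converge and are bounded on a common neighborhood of $0$. Consequently, for $F$ in a bounded subset of $\mathcal H$ and $h$ small,
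\begin{equation}\label{expand}
\widehat P_g(hF)=T_g\big(I+hD_g(F)+O(h^2)\big)\quad\text{in }\mathcal H.
\end{equation}

Abbreviate $T_k=T_{\beta_k}$, $Q_k=Q_{\beta_k}$ and $Y_k=Q_k\,y\,Q_k^{-1}$. Let $\tau$ be the first $k$ with $\|Q_k-I\|>\frac14$. For $k<\tau$ the elements $Q_k^{\pm1}$ and $Y_k$ are bounded in $\mathcal H$. Equations (\ref{hat}) and (\ref{expand}) then show that $Q_{k+1}$ is defined on $\D$, lies in $\mathcal H$, and satisfies
\[Q_{k+1}=Q_k+h\,D_{g}^{T_k}(Y_k)\,Q_k+O(h^2),\qquad g=g_{k+1}.\]
In particular $Q_{k+1}-Q_k$ and $Y_{k+1}-Y_k$ are $O(h)$.

Put $Z_k=Q_k+h\,R^{T_k}(Y_k)\,Q_k$. Since $T_{k+1}=T_gT_k$, for $k<\tau$ we get
\[Z_{k+1}-Z_k=\xi_k+O(h^2),\qquad \xi_k=h\,\big(D_g+R^{T_g}-R\big)^{T_k}(Y_k)\,Q_k .\]
By Lemma \ref{poisson}, $\xi_k$ has conditional mean zero given $g_1,\ldots,g_k$. Also $\|\xi_k\|=O(h)$. Let $k_*=\min(\tau,N)$ and $\Xi=\sum_{k<k_*}\xi_k$. Martingale differences in a Hilbert space are orthogonal, so
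\[\E\|\Xi\|^2\le cNh^2=cr^2.\]
Moreover $\|Q_{k_*}-I-\Xi\|\le c(h+Nh^2)$, which is at most $\frac18$ when $r$ is small. Thus $\tau\le N$ implies $\|\Xi\|>\frac18$, and Chebyshev's inequality finishes the proof.
\end{proof}

\begin{lem}\label{spread}
Let $h=r/\sqrt N$, $t\in J$ and $m\in\Z$. The probability that $h(\Lambda^{-1}D_{\beta_N}+s(\beta_N)+m)$ has an eigenvalue of modulus less than $2\eta$ is at most $c(\eta/r+N^{-1/2})$.
\end{lem}
\begin{proof}
Write the identity as a product of $a\ge1$ elements of the support of $\nu$, and $\Delta^2$ as a product of $a'$ of them. The convolution power $\nu^{*aa'}$ gives positive mass to both the identity and $\Delta^{2a}$. So it can be sampled as follows. With a fixed positive probability, toss a fair coin to choose between these two braids. Otherwise, draw from some other fixed measure.

Sample $\beta_N$ in this way, in blocks of length $aa'$. Condition on everything except the outcomes of the coin tosses, and let $L$ be the number of tosses. As $\Delta^2$ is central, $\beta_N=\Delta^{2a\zeta}\beta'$, where $\beta'$ is now fixed and $\zeta$ is binomial with parameters $L$ and $\frac12$. By (\ref{derivative}),
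\[D_{\beta_N}=D_{\beta'},\qquad s(\beta_N)=s(\beta')+a\zeta .\]
The operator $\Lambda^{-1}D_{\beta'}$ has at most $(n-1)^2$ eigenvalues. The event in the lemma therefore holds for at most $(n-1)^2(4\eta/h+1)$ values of $\zeta$. Each value has probability $O((1+L)^{-1/2})$. Finally, $L$ is binomial with $\lfloor N/aa'\rfloor$ trials and a fixed success probability, so $\E(1+L)^{-1/2}=O(N^{-1/2})$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{likely}]
Multiplying a braid by $\Delta^{2m}$ leaves $Q$ and $D$ unchanged and adds $m$ to $s$. So Lemma \ref{tight} bounds the probability that the first condition of strong regularity fails, and Lemma \ref{spread} does the same for the second.
\end{proof}

\section{Comments on augmentation rank and Dehornoy's order}\label{SecComments}

We first prove Theorem \ref{four}, and then describe what remains of the Question.

\subsection{Braids with at most four strands}

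Let $\Sigma$ be the double branched cover of a knot $K$. The covering involution $\tau$ acts on $\pi_1(\Sigma)$. For a representation $\rho$ of $\pi_1(\Sigma)$ we write $\rho^\tau$ for its composite with this action. A representation into $\PSL_2\C$ is \emph{irreducible} if it fixes no point of the sphere at infinity. The following lemma rests on the exceptional isomorphisms of $\mathrm{SO}_3$ and $\mathrm{SO}_4$. For related links between $\Sigma$ and knot contact homology, see \cite{Ng2,NS}.

\begin{lem}\label{cover}
If there is an irreducible $\rho:\pi_1(\Sigma)\to\PSL_2\C$, then $\ar(K)\ge3$. If moreover $\rho$ is not conjugate to $\rho^\tau$, then $\ar(K)\ge4$.
\end{lem}
\begin{proof}
The order of $H_1(\Sigma)$ is odd, so the image of $\rho$ cannot interchange a pair of points at infinity. Hence the three-dimensional representation $\ad\rho$ is irreducible. Let $\Gamma$ be the quotient of $\pi_K$ by the square of a meridian $x$. Then $\Gamma=\pi_1(\Sigma)\rtimes\langle x\rangle$, with $x$ acting as $\tau$.

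Suppose that $\rho^\tau=g\rho g^{-1}$. The image of $\rho$ has trivial centralizer, so $g^2=1$, and $x\mapsto g$ extends $\rho$ to $\Gamma$. Since $x$ normally generates $\Gamma$, we have $g\ne1$. Thus $\ad g$ has eigenvalues $1,-1,-1$. Tensoring with the character $x\mapsto-1$ gives an irreducible KCH representation of dimension $3$.

Suppose that $\rho$ and $\rho^\tau$ are not conjugate. Then $\ad\rho\not\cong\ad\rho^\tau$, because an isomorphism could be scaled to lie in $\mathrm{SO}_3\C=\PSL_2\C$. Let $\pi_1(\Sigma)$ act projectively on $\C^2\otimes\C^2$ by $\rho\otimes\rho^\tau$, and let $x$ exchange the two factors. This is a projective representation of $\Gamma$. A tensor product of irreducible representations is semisimple. The invariants of $\pi_1(\Sigma)$ in
\[\operatorname{End}(\C^2\otimes\C^2)=(1\oplus\ad\rho)\otimes(1\oplus\ad\rho^\tau)\]
are the scalars, so the representation is irreducible.

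It lifts to a linear representation of $\pi_K$, since $H^2(\pi_K;\C^*)=0$. After twisting by a character, $x$ acts exactly as the exchange of factors, which has eigenvalues $1,1,1,-1$. In both cases Theorem \ref{known}(a) gives the bound.
\end{proof}

We need three results from hyperbolic geometry. Recall that the \emph{normalized length} of a slope is its length on a cusp torus scaled to have area $1$.

\begin{thm}[\cite{Sch}; see also \cite{FS}]\label{skew}
Let $\varphi$ be a pseudo-Anosov map of a compact surface $F$, fixing $\partial F$ pointwise. Scale a cusp torus of the mapping torus so that the boundary of the fiber is the translation by $1$. Let the orbit of a boundary point be the translation by $x+iy$, $y>0$. Then the fractional Dehn twist coefficient at that boundary component has absolute value at most $|x|+c(1+y)$, where $c$ depends only on $F$.
\end{thm}

The square of the normalized length of this orbit is $(x^2+y^2)/y\ge\max(2|x|,y)$. So, for a fixed $F$, the normalized length tends to infinity with the twist coefficient.

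\begin{thm}[{\cite[Theorem 1.2 and Section 5]{HK}}]\label{fill}
Choose a slope of normalized length $L_i$ on each cusp of a finite volume hyperbolic $3$-manifold. Choose positive integers $k_i$, and put $\vartheta=\sum k_i^2/L_i^2$. If $\vartheta<7.5832^{-2}$, the filled manifold has a hyperbolic cone structure in which the core curves are geodesics with cone angles $2\pi k_i$. As $\vartheta\to0$, uniformly in the manifold, the tube radius of the cores tends to infinity and their lengths $\ell_i$ satisfy
\[\sum k_i\ell_i=(1+o(1))\,2\pi\vartheta .\]
\end{thm}

\begin{thm}[{\cite[Theorems 1.2 and 1.4]{Bro}}]\label{drill}
Consider a closed hyperbolic cone $3$-manifold whose singular locus is a geodesic of length $\ell$, with cone angle $4\pi$ and tube radius at least $\sinh^{-1}\sqrt2$. If $\ell$ is sufficiently small, the structure deforms to one with cone angle $2\pi$. The length of any simple nonsingular closed geodesic of length at most $1$ changes by a factor $e^{O(\ell)}$. The constants are universal.
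\end{thm}

Cone angle $4\pi$ was used by Bromberg in his work on the density conjecture. We use it to break the symmetry of $\Sigma$.

\begin{four}
There is a constant $M$ such that $\ar(\hat\beta)=n$ for every $\beta\in B_n$, $2\le n\le4$, that closes to a knot and has $|\omega(\beta)|\ge M$. In particular, the Question has a positive answer for $n\le4$.
\end{four}

\begin{proof}
Passing to the mirror image, we may assume that $\omega(\beta)\ge M$. We take $M\ge3$ and follow the Nielsen--Thurston classification of $\beta$.

{\bf I.} \emph{$\beta$ is periodic.} This includes the case $n=2$. Since $\hat\beta$ is a knot, $\beta$ is conjugate to $(\s_1\cdots\s_{n-1})^q$, with $q=n\omega(\beta)>n$. Theorem \ref{known}(c) applies.

{\bf II.} \emph{$\beta$ is reducible and not periodic.} The outermost reducing curves divide the strands into blocks that $\beta$ permutes transitively. So $n=4$ and there are two blocks of two strands. Up to conjugacy, $\beta$ is the braid defining $K(\s_1^k,\s_1^j)$, with $k$ and $j$ odd. Its square is $\Delta^{2k}(\s_1\s_3)^{j-2k}$. Therefore $\omega(\beta)=k/2$ and $k\ge5$. If $|j|\ge3$, parts (c) and (d) of Theorem \ref{known} give $\ar(\hat\beta)=4$.

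Let $j=\pm1$. Then $\hat\beta$ is the $(2,q)$-cable of the $(2,k)$ torus knot, with $q=2k+j$. Let $E$ be the exterior of that torus knot, with meridian $x$ and longitude $z$. The double cover of a solid torus branched along a $(2,q)$ curve is a thickened torus. Hence $\Sigma$ is the union of two copies $E,E'$ exchanged by $\tau$, glued by
\[x'=x^{-1},\qquad z'=zx^q\]
(compare \cite{AK}). The sign of $q$ here is fixed by the fact that the cabling slope $x^qz^2$ is preserved.

The group of $E$ is generated by meridians $x,y$ subject to the relation $\big((xy)^{(k-1)/2}x\big)^2=(xy)^k$, and $(xy)^k=zx^{2k}$. Put $\xi=e^{2\pi i/(2k-j)}$. For $a=1,3$ choose matrices $x,y\in\mathrm{SL}_2\C$ with
\[\tr x=\tr y=\xi+\xi^{-1},\qquad \tr xy=2\cos(a\pi/k).\]
Then $(xy)^k=-I$, and the trace identities give $\tr\big((xy)^{(k-1)/2}x\big)=0$, so the relation holds. We obtain representations $\rho_1,\rho_3:\pi_1(E)\to\PSL_2\C$, each sending $z$ to the image of $x^{-2k}$. They are irreducible, since $\tr xy$ is neither $2$ nor $\xi^2+\xi^{-2}$; note that $\xi$ has odd order. They are not conjugate, since the values of $(\tr xy)^2$ differ.

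Use $\rho_1$ on $E$ and $\rho_3$ on $E'$, conjugated so that $\rho_3(x')=\rho_1(x)^{-1}$. Then
\[\rho_3(z')=\rho_1(x)^{2k}=\rho_1(x)^j=\rho_1(zx^q).\]
The two therefore define an irreducible representation $\rho$ of $\pi_1(\Sigma)$. The restrictions of $\rho$ and $\rho^\tau$ to $E$ are not conjugate, so Lemma \ref{cover} gives $\ar(\hat\beta)=4$.

{\bf III.} \emph{$\beta$ is pseudo-Anosov.} The braid axis lifts to the binding of an open book on $\Sigma$. Its page is a torus with one boundary component if $n=3$, and with two if $n=4$. The monodromy is pseudo-Anosov, so the complement of the binding is hyperbolic. The twist coefficient is $\omega(\beta)/2$ if $n=3$, and is $\omega(\beta)$ at each boundary component if $n=4$. By Theorem \ref{skew}, the meridians of the binding have normalized length as large as we like when $M$ is large. For $n=3$, Theorem \ref{fill} shows that $\Sigma$ is hyperbolic, and Lemma \ref{cover} applies to the holonomy.

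Let $n=4$. The involution $\tau$ exchanges the binding components $A_1$ and $A_2$, so their meridians have a common normalized length $L$. We write $\sim$ for a ratio that tends to $1$ as $L\to\infty$, uniformly in $\beta$. Apply Theorem \ref{fill} with $(k_1,k_2)=(1,1)$. This gives the smooth hyperbolic structure on $\Sigma$. By Mostow rigidity $A_1$ and $A_2$ have the same length $\ell$ in it, and hence $\ell\sim2\pi/L^2$.

Next apply Theorem \ref{fill} with $(k_1,k_2)=(1,2)$. The lengths $\ell_1,\ell_2$ of $A_1,A_2$ in this structure satisfy
\[\ell_1+2\ell_2\sim10\pi/L^2 .\]
Only $A_2$ is singular. Theorem \ref{drill} deforms the structure to a smooth one, which by Mostow rigidity is the previous structure. Thus $\ell_1\sim\ell\sim2\pi/L^2$, and it follows that $\ell_2\sim4\pi/L^2$. In particular $\ell_1\ne\ell_2$ when $M$ is large.

Both cone angles are multiples of $2\pi$, so the holonomy descends to a representation $\rho:\pi_1(\Sigma)\to\PSL_2\C$. The translation length of $\rho(A_i)$ is $\ell_i>0$. If $\rho$ fixed a point at infinity, signed translation length would be a nonzero homomorphism $\pi_1(\Sigma)\to\R$. This is impossible because $H_1(\Sigma)$ is finite, so $\rho$ is irreducible. Finally $\rho(A_1)$ and $\rho^\tau(A_1)$ have different translation lengths $\ell_1$ and $\ell_2$. Hence $\rho$ is not conjugate to $\rho^\tau$, and Lemma \ref{cover} gives $\ar(\hat\beta)=4$.
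\end{proof}

\begin{rem}
Part {\bf II} applies with $k=5$ and $j=1$, and so proves the equality $\ar(K(\s_1^5,\s_1))=4$, found by computer in \cite{CH}. For $k=3$ the representation $\rho_3$ is unavailable. This agrees with \cite[Theorem 1.4]{CH}, which shows that $\ar(K(\s_1^3,\s_1))<4$.
\end{rem}

\subsection{More strands}

The method of Lemma \ref{cover} does not reach dimensions above $4$, so the Question needs a new idea for $n\ge5$. Its analogue for the braid index is a theorem: if $|\omega(\beta)|>n-1$, then $\hat\beta$ has braid index $n$ \cite{FH}.

Theorem \ref{main} does constrain any counterexample. Because it is uniform in $m$, we may let $m$ grow with $N$ so quickly that every possible value of $\Delta^{2m}\beta_N$ is large in Dehornoy's order. The exceptions among these braids still have probability tending to $0$. Our proof gives no rate for this convergence, and it does not treat all $m$ simultaneously for one braid. This suggests an intermediate problem, which would follow from a positive answer to the Question.

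\begin{ques}
Is there a bound, depending only on $n$, for the number of integers $m$ such that $\Delta^{2m}\beta$ has closure of augmentation rank less than $n$, where $\beta\in B_n$ is any braid that closes to a knot?
\end{ques}

\end{document}
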